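# A short proof of the Dajczer–Florit–Tojeiro theorem on weakly reducible Dupin submanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dajczer, Florit and Tojeiro proved that a Euclidean submanifold carrying a Dupin principal normal with integrable conullity is an $N$-Ribaucour transform of any conullity leaf. From this they obtained a description of all weakly reducible Dupin submanifolds. We give a short proof of both results. The data of the transform are read off from the velocity and acceleration of one family of coordinate curves, and the equations they must satisfy follow from two applications of the Weingarten formula of a round sphere.

## 1. Introduction

Let $f\colon M^n\to\mathbb R^m$ be an immersion, with the induced metric and second fundamental form $\alpha_f$. A normal field $\eta$ is a *principal normal* of multiplicity $s\ge1$ if its *nullity*
$$E_\eta=\{S\in TM:\ \alpha_f(S,\cdot)=\langle S,\cdot\rangle\,\eta\}$$
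has constant rank $s$. It is *Dupin* if $\nabla^\perp_S\eta=0$ for all $S\in E_\eta$. Its *conullity* is $E_\eta^\perp$.

### The $N$-Ribaucour transform

We recall the construction of [DFT]. Let $h\colon L\to\mathbb R^m$ be an immersion of a simply connected manifold, and let $N$ be a parallel flat normal subbundle of rank $s\geq 1$. Let $N^\perp$ be its complement in the normal bundle, $V$ the $s$-dimensional Euclidean space of parallel sections of $N$, and $\hat V=V\cup\{\infty\}$. A subbundle used as a subscript denotes orthogonal projection.

Call $(\varphi,F)$ an *admissible pair* if $\varphi\colon L\to\mathbb R\setminus\{0\}$ and $F\colon L\to\mathbb R^m$ satisfy
$$F_*X\in h_*TL,\qquad X\varphi=\langle F,h_*X\rangle\qquad(X\in TL).\tag{1}$$
Equivalently, $F=h_*\nabla\varphi+\beta$, where $\beta$ is normal and
$$\alpha_h(X,\nabla\varphi)+\nabla^\perp_X\beta=0.\tag{2}$$
Then $F_*=h_*\Phi$ with $\Phi=\operatorname{Hess}\varphi-A_\beta$, where $A$ denotes the shape operators of $h$. The tangent and normal parts of $d(dF)=0$ say that $\Phi$ is a Codazzi tensor and commutes with all shape operators.

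Let $w$ be the class of $(\varphi,F)$ under the equivalence $(\varphi,F)\sim(\lambda\varphi,\lambda F+t)$, where $\lambda\in\mathbb R\setminus\{0\}$ and $t\in V$. Let $\iota(v)=v/|v|^2$ be the inversion of $\mathbb R^m\cup\{\infty\}$. The *$N$-Ribaucour transform* of $h$ determined by $w$ is parametrized, at regular points, by
$$R(u,t)=h(u)-2\varphi(u)\,\iota\big(F(u)+t(u)\big),\qquad(u,t)\in L\times\hat V.$$
Thus $R(\cdot,\infty)=h$. A change of representative of $w$ only reparametrizes $\hat V$. Put
$$\bar\beta=-\varphi^{-1}F_{N^\perp},\qquad E(w)=\{X\in TL:\ \alpha_h(X,\cdot)_{N^\perp}=\langle X,\cdot\rangle\,\bar\beta\}.$$

### The theorems

Suppose that $E_\eta$ and $E_\eta^\perp$ are integrable and that $L$ is a leaf of $E_\eta^\perp$. By Frobenius' theorem, every point of $L$ has a *product neighbourhood* $U\times B$ in $M$. This means that $U$ and $B$ are connected, $U=U\times\{y_0\}$ is open in $L$, and the two factors are tangent to $E_\eta^\perp$ and $E_\eta$ respectively.

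**Theorem A** ([DFT, Theorem 8 and Proposition 7]).

(i) *Let $f\colon M^n\to\mathbb R^m$ carry a Dupin principal normal $\eta$ of multiplicity $s$ with integrable conullity. Let $L$ be any conullity leaf and $h=f|_L$. Then $N=f_*E_\eta|_L$ is a parallel flat normal subbundle of $h$.*

*Replace $L$, if necessary, by its universal cover or by a simply connected open subset. Then there is a unique class $w$ such that, on every product neighbourhood,*
$$f(u,y)=R(u,\tau(y))$$
*for a local diffeomorphism $\tau\colon B\to\hat V$ with $\tau(y_0)=\infty$. This class satisfies $E(w)=0$.*

(ii) *Conversely, every $N$-Ribaucour transform with $E(w)=0$ carries, at its regular points, a Dupin principal normal with nullity $T\hat V$ and integrable conullity $TL$.*

If $f$ has flat normal bundle, its shape operators commute. Each tangent space is then the orthogonal sum of the nullities of distinct normal vectors $\eta_1,\dots,\eta_k$. If $k$ is constant, these are locally smooth principal normals. If, in addition, all of them are Dupin, $f$ is called *$k$-Dupin*. It is *weakly reducible* if one of them has integrable conullity.

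Given a splitting $TL=\bigoplus E_j$, call a tensor *adapted* if it acts on each $E_j$ as multiplication by a function that is constant along $E_j$. Adapted tensors form a real vector space. Let $h$ be $(k-1)$-Dupin, with principal normals $\eta_j$ and nullities $E_j$. The transform is *of Dupin type* if $\Phi$ is adapted. It is *regular* if $\bar\beta,(\eta_1)_{N^\perp},\dots,(\eta_{k-1})_{N^\perp}$ are everywhere pairwise distinct.

**Theorem B** ([DFT, Theorem 18]).

(i) *A regular $N$-Ribaucour transform of Dupin type of a simply connected $(k-1)$-Dupin submanifold is a weakly reducible $k$-Dupin submanifold on a neighbourhood of $L\times\{\infty\}$.*

(ii) *Every weakly reducible $k$-Dupin submanifold arises locally in this way.*

### Earlier proofs

Theorem A extends the classical fact that the surfaces orthogonal to a cyclic system are Ribaucour transforms of one another. See [B], and [BC] for a Möbius-geometric treatment of spherical systems.

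The proof in [DFT] first establishes a general parametrization result (Proposition 9, with Lemma 10). That result uses the focal map $f+\eta/|\eta|^2$, so zeros of $\eta$ require an additional ambient inversion. The conullity leaves are then described by an inhomogeneous linear system. The function $\varphi$ and the flatness of $N$ are extracted from the difference of two solutions, and $\beta$ from a further change of unknown. The proof of Theorem B uses transformation formulas from [DT1] and an omitted "long but straightforward computation".

The reformulation in [DFT2, §6] quotes Theorem A. Chion and Tojeiro [CT] recover Theorem A from their more general characterization of Ribaucour partial tubes, which we do not treat here. Their proof also starts by writing $f$ in inverted form with an unknown normal section.

### What is new

We reverse the order of the argument and write down the pair first.

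**Formula.** *In Theorem A(i), let a prime denote the partial derivative with respect to any one local coordinate on $B$. Then $w$ is locally represented by the restriction to $L$ of*
$$\boxed{\ \varphi=|f'|,\qquad F=(\log\varphi)'\,T-T',\qquad\text{where } T=f'/|f'|.\ }\tag{3}$$

Checking (1) for this pair takes a few lines and produces a parallel frame of $N$ along the way. It needs no auxiliary parametrization theorem, no system for the conullity leaves, and no case distinction for zeros of $\eta$ or for $s=1$. In Theorem B, clearing a denominator reduces the omitted computation to one use of the product rule.

Besides the basic equations of submanifold theory, we use one classical fact, which [DFT] also takes as known.

**Fact** (Reckziegel [R]; see also [DT2, Chapter 1]). *The nullity of a Dupin principal normal of multiplicity $s$ is a smooth integrable distribution, and $f$ maps each of its leaves onto an open subset of a round $s$-sphere or an affine $s$-plane.*

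From now on, a plane completed by $\infty$ counts as a sphere with mean curvature vector zero.

## 2. Elementary properties of $R$

The formulas in this section and in Section 4 are known [DT1, DFT]. We derive them to keep the proof self-contained.

**The fibres.** The sphere through a point $a$ with tangent space $N_0$ and mean curvature vector $\mu\perp N_0$ at $a$ is
$$a+2\iota\big((\mu+N_0)\cup\{\infty\}\big).$$
Indeed, this set is a sphere tangent to $N_0$ at $a$. If $\mu\ne0$, the antipode of $a$ is $a+2\mu/|\mu|^2$, and if $\mu=0$ it is a plane.

Now $R=h+2\iota(-(F+t)/\varphi)$. Hence $R(u,\cdot)$ parametrizes the sphere through $h(u)$ with tangent space $N(u)$ whose mean curvature vector $\mu\perp N(u)$ is determined by
$$F+\varphi\mu\in N.\tag{4}$$
When $V$ is identified with $N(u)$, this parametrization is the restriction of an ambient Möbius transformation that depends smoothly on $u$.

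**The differential.** Put $G=F+t$ and $q=|G|^2$. Where $G\neq0$, let $P$ be the reflection in $G^\perp$, and put
$$\Phi_t=\Phi-A_t,\qquad D=I-2\varphi\,\Phi_t/q.$$
The differential of $\iota$ at $G$ is $P/q$. Also $G_*X=h_*\Phi_tX$ and $X\varphi=\langle G,h_*X\rangle$. Therefore
$$R_*X=Ph_*DX,\qquad R_*S=-(2\varphi/q)\,PS\qquad(X\in TL,\ S\in V).\tag{5}$$
In particular, $R_*TL$ is orthogonal to the spheres $R(u,\hat V)$.

**The leaf at infinity.** In the coordinate $z=\iota(t)$ near $t=\infty$,
$$\frac1q=\frac{|z|^2}{Q},\qquad\frac tq=\frac zQ,\qquad\text{where } Q=1+2\langle F,z\rangle+|F|^2|z|^2.$$
So $R=h-2\varphi z+O(|z|^2)$ is an immersion near $L\times\{\infty\}$. Moreover, $D$ and the restriction of $P$ to vectors orthogonal to $N$ extend smoothly to $t=\infty$, where both are the identity. The orthogonality above, and the formulas of Section 4, hold there by continuity.

## 3. Proof of Theorem A(i) and of the formula

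**Step 1: the pair.** Work on a product neighbourhood with coordinates $(u_1,\dots,u_{n-s},y_1,\dots,y_s)$. A subscript $i$ denotes $\partial/\partial u_i$, and a prime denotes $\partial/\partial y_a$ for one fixed $a$. Let $\mu$ be the mean curvature vector, in $\mathbb R^m$, of the spheres containing the sets $f(\{u\}\times B)$. Thus $\mu'=-|\mu|^2f'$.

Write $\equiv$ for equality modulo $H=f_*E_\eta^\perp$. Every section $Z$ of $H$ satisfies
$$Z'\equiv-\langle Z,\mu\rangle f'.\tag{6}$$
Indeed, $Z'$ has no component normal to $f$, because $\alpha_f(E_\eta,E_\eta^\perp)=0$. Its component in $f_*E_\eta$ is given by the Weingarten formula of the sphere, to which $Z$ is normal.

Define $\varphi,T,F$ by (3), so that $f'=\varphi T$. Applying (6) to $Z=f_i$ gives
$$\varphi_iT+\varphi T_i\equiv-\varphi\langle f_i,\mu\rangle T.$$
The unit vector $T$ is orthogonal to both $T_i$ and $H$. Hence
$$(\log\varphi)_i=-\langle f_i,\mu\rangle,\qquad T_i\equiv0.\tag{7}$$
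So $T|_U$ is a parallel normal field of $h$. The fields obtained for $a=1,\dots,s$ span $N$. Thus $N$ is parallel and flat.

Next, take the prime derivative of the first equation in (7), using $\mu'\perp f_i$ and $\mu\perp T$. Also apply (6) to $Z=T_i$, which is a section of $H$ by (7). The results are
$$(\log\varphi)_i'=-\varphi\langle T_i,\mu\rangle,\qquad T_i'\equiv-\varphi\langle T_i,\mu\rangle\,T.$$
Consequently
$$F_i=(\log\varphi)_i'\,T+(\log\varphi)'\,T_i-T_i'\equiv0.$$
The Gauss formula of the sphere gives $T'-\varphi\mu\in f_*E_\eta$, so $F+\varphi\mu\in f_*E_\eta$. By (7),
$$\langle F,f_i\rangle=-\varphi\langle\mu,f_i\rangle=\varphi_i.$$
Thus $(\varphi,F)|_U$ is an admissible pair, and it satisfies (4) for the field $\mu|_U$.

**Step 2: condition (4) determines the class.** Let $(\varphi,F)$ and $(\tilde\varphi,\tilde F)$ be admissible pairs on a connected open subset of $L$, both satisfying (4) for this $\mu$. By (1),
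$$d\log|\varphi|=-\langle\mu,dh\rangle=d\log|\tilde\varphi|,$$
so $\tilde\varphi=\lambda\varphi$ for a constant $\lambda$. Then $\tilde F-\lambda F$ is a section of $N$ with tangential derivative, so it is parallel. Hence the two pairs are equivalent.

Equivalence also preserves (4). The local pairs of Step 1 therefore continue uniquely along every path in $L$. Since $L$ is simply connected, exactly one class $w$ on $L$ satisfies (4).

**Step 3: $f$ is the transform.** By Section 2, condition (4) says precisely that $R(u,\hat V)$ is the sphere containing $f(\{u\}\times B)$. So $w$ is the only class that can represent $f$.

For this class, inverting the Möbius parametrizations gives
$$f(u,y)=R(u,\tau(u,y))$$
on any product neighbourhood, with $\tau$ smooth and $\tau(u,y_0)=\infty$. In the identity $f_i=R_i+R_*\tau_i$, both $f_i$ and $R_i$ are normal to the sphere, while $R_*\tau_i$ is tangent to it. Hence $\tau_i=0$, and $\tau$ depends only on $y$. It is a local diffeomorphism because $f(u,\cdot)$ is an immersion.

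Finally, $N^\perp$ is the normal bundle of $f$ along $L$. Thus $(\alpha_h)_{N^\perp}=\alpha_f$ on $TL$, and (4) gives $\bar\beta=\mu_{N^\perp}=\eta|_L$. Therefore $E(w)=E_\eta\cap TL=0$. ∎

**Remark.** In [DFT], a representative of $w$ is required to have $F$ nowhere zero. Locally this is arranged by adding a large $t$. It can also be arranged on all of $L$. If $F(u)+t(u)=0$, then $\nabla\varphi(u)=0$, so by (2) the vector $-t$ is a critical value of the map $L\to V$ defined by $\beta_N$. By Sard's theorem, $F+t$ is nowhere zero for almost every $t$.

## 4. Proof of Theorem A(ii)

We work at regular points of $R$, where $D$ is invertible. By (5), the normal bundle of $R$ is $PN^\perp$. For a section $\xi$ of $N^\perp$, put
$$\hat\xi=P\xi,\qquad c=\langle\xi,\bar\beta\rangle=-\langle\xi,G\rangle/\varphi.$$
Since $h-R=2\varphi G/q$, the definition of $P$ reads
$$\hat\xi+cR=\xi+ch.$$
As in [BH, §4], we differentiate this identity. Neither $c$ nor the right side depends on $t$, so
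$$\hat\xi_*S+cR_*S=0.$$
For $X\in TL$, put $Z=\xi_*X+c\,h_*X$. Differentiating $\varphi c=-\langle\xi,G\rangle$ gives $\varphi\,Xc=-\langle Z,G\rangle$. Hence
$$\hat\xi_*X+cR_*X=Z+(Xc)(h-R)=PZ.$$

Let $\hat A_\xi$ be the shape operator of $R$ with respect to $\hat\xi$. By (5), the normal and tangent parts of these two equations are
$$\nabla^\perp_S\hat\xi=0,\qquad\nabla^\perp_X\hat\xi=P\nabla^\perp_X\xi,\tag{8}$$
$$(\hat A_\xi-c)S=0,\qquad(\hat A_\xi-c)X=D^{-1}(A_\xi-c)X.\tag{9}$$

Since $c=\langle\hat\xi,P\bar\beta\rangle$, equation (9) shows that the nullity of $P\bar\beta$ is $T\hat V\oplus E(w)$. By (8), $P\bar\beta$ is parallel along $T\hat V$. If $E(w)=0$, it is therefore a Dupin principal normal with nullity $T\hat V$ and conullity $TL$. ∎

## 5. Proof of Theorem B

Both directions use the following computation.

**Lemma.** *Let $E\subset TL$ be a nonzero subbundle, and let $\zeta$ be a section of $N^\perp$ that is parallel along $E$ and nowhere equal to $\bar\beta$. Suppose that $A_\xi|_E=\langle\xi,\zeta\rangle I$ for all $\xi\in N^\perp$. Fix $t\in V$ and suppose that $\Phi_t|_E=\rho I$ for a function $\rho$. Then, at regular points, $E$ lies in the nullity of $P\tilde\zeta$, where*
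$$\tilde\zeta=\bar\beta+\lambda^{-1}(\zeta-\bar\beta),\qquad\lambda=1-2\varphi\rho/q.\tag{10}$$
*Moreover, $P\tilde\zeta$ is parallel along $E$ if and only if $\rho$ is constant along $E$.*

*Proof.* The first assertion is (9). Clearing denominators in (10) gives
$$(q-2\varphi\rho)\,\tilde\zeta=q\zeta-2\rho\,\varphi\bar\beta.\tag{11}$$
Let $X\in E$. From $G_*X=\rho\,h_*X$, and from the $N^\perp$-part of (2), we get
$$Xq=2\rho\,X\varphi,\qquad\nabla^\perp_X(\varphi\bar\beta)=(X\varphi)\,\zeta.$$
So all terms containing $X\varphi$ cancel when (11) is differentiated, leaving
$$(q-2\varphi\rho)\,\nabla^\perp_X\tilde\zeta=2\varphi\,(X\rho)\,(\tilde\zeta-\bar\beta).$$
The factors $q-2\varphi\rho$, $\varphi$ and $\tilde\zeta-\bar\beta$ are nonzero. The second assertion now follows from (8). ∎

**Proof of (i).** Let $\eta_j$ be the principal normals of $h$ and $E_j$ their nullities. Since $N^\perp$ is parallel, $\zeta_j=(\eta_j)_{N^\perp}$ is parallel along $E_j$. Each $A_t$ is adapted, because its eigenvalue $\langle t,\eta_j\rangle$ is constant along $E_j$. Hence each $\Phi_t$ is adapted, and the Lemma applies to every pair $(E_j,\zeta_j)$.

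By (8), $R$ has flat normal bundle. The summands of $T\hat V\oplus E_1\oplus\dots\oplus E_{k-1}$ lie in the nullities of
$$P\bar\beta,\ P\tilde\zeta_1,\ \dots,\ P\tilde\zeta_{k-1}$$
respectively, and each of these fields is parallel along its summand.

The fields extend smoothly to $t=\infty$, with values $\bar\beta,\zeta_1,\dots,\zeta_{k-1}$. By regularity, they are pairwise distinct on a neighbourhood of $L\times\{\infty\}$. On that neighbourhood $R$ is $k$-Dupin, and the conullity $TL$ of $P\bar\beta$ is integrable. ∎

**Proof of (ii).** Let $\eta_1,\dots,\eta_k$ be the principal normals of $f$, where $\eta_k$ has integrable conullity. Apply Theorem A to the conullity leaf through a given point. After shrinking $L$, we may assume that $f=R$ on $L\times W$, where $W$ is a neighbourhood of $\infty$, and that $\bar\beta=\eta_k|_L$.

For $j<k$, put $\zeta_j=\eta_j|_L$ and $E_j=E_{\eta_j}|_L$. Then $TL=\bigoplus E_j$, and the $E_j$ are the joint eigenspaces of the operators $A_\xi$, $\xi\in N^\perp$. Each $\zeta_j$ is parallel along $E_j$, and $\bar\beta,\zeta_1,\dots,\zeta_{k-1}$ are pairwise distinct. The normal bundle $N\oplus N^\perp$ of $h$ is flat, since both summands are parallel and flat.

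The tensor $\Phi_t$ belongs to the admissible pair $(\varphi,F+t)$, so it commutes with every $A_\xi$. Hence the symmetric operator $D$ preserves each $E_j$. By (9), an eigenvector of $D$ in $E_j$ with eigenvalue $\lambda$ lies in the nullity of
$$P\big(\bar\beta+\lambda^{-1}(\zeta_j-\bar\beta)\big).$$
Near $t=\infty$ all the eigenvalues $\lambda$ are close to $1$. So, after shrinking $L$ and $W$, different pairs $(j,\lambda)$ give different vectors, none equal to $P\bar\beta$. But $f$ has exactly $k$ principal normals. Therefore $D$ is scalar on each $E_j$, and so is $\Phi_t$ for $t\in W\setminus\{\infty\}$.

Since $f$ is Dupin, the Lemma shows that $\Phi-A_t$ is adapted for all $t$ in this nonempty open subset of $V$. By linearity, $\Phi$ and all the $A_t$, $t\in V$, are adapted.

Define a section $\theta_j$ of $N$ by $A_t|_{E_j}=\langle t,\theta_j\rangle I$. It is parallel along $E_j$, because every $\langle t,\theta_j\rangle$ is constant along $E_j$. The principal normals of $h$ are thus the $k-1$ distinct fields $\zeta_j+\theta_j$, and all are Dupin. So $h$ is $(k-1)$-Dupin. The transform is regular because $\bar\beta,\zeta_1,\dots,\zeta_{k-1}$ are distinct, and it is of Dupin type because $\Phi$ is adapted. ∎

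**Remark on formula (3).** Taking $\varphi$ to be a Lamé coefficient is in the spirit of a classical theorem of Ribaucour (see [B]): along a surface of a triply orthogonal system, the osculating circles of the transversal coordinate curves form a cyclic system. The expression for $F$ can be anticipated from Section 2. For a unit vector $e\in V$ and $z=ye$,
$$R=h-2\varphi\Big(ye+y^2\big(F-2\langle F,e\rangle e\big)\Big)+O(y^3).$$
Up to a common constant, the speed of this curve at $y=0$ recovers $\varphi$, and its acceleration, reflected in $e^\perp$, then recovers $F$.
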